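\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nd}{\mathsf{d}}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\Res}{Res}
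\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\length}{length}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}

\begin{document}

\title[$p$-adic $L$-functions for all evil Eisenstein series]{Multiplicity one and $p$-adic $L$-functions for all evil Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bella\"iche and Dasgupta factored the $p$-adic $L$-function of an evil Eisenstein series, assuming that it comes from a decent newform of level prime to $p$. We remove all these hypotheses. The main point is a multiplicity one theorem for overconvergent modular symbols. It holds although the eigencurve can be singular at an indecent point. We determine when this happens, and show that the singularity is a complete intersection.
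\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the $p$-adic $L$-function of every evil Eisenstein series. Bella\"iche and Dasgupta \cite{BD} did so under a hypothesis called decency, without which the function was not known in general to be well defined. We start with the definitions.

Let $p$ be any prime and $k\ge0$ an integer. Let $\psi$ and $\tau$ be primitive Dirichlet characters of conductors $Q$ and $R$, with $\psi\tau(-1)=(-1)^k$. Put $M=QR$ and $\epsilon=\psi(-1)$, and let $\eta$ be the primitive character attached to $\tau\psi^{-1}$. Let $E_{k+2,\psi,\tau}$ be the Eisenstein series whose $m$th coefficient, for $m\ge1$, is $\sum_{d\mid m}\psi(m/d)\tau(d)d^{k+1}$. In the \emph{normal} case $(k,\psi,\tau)\ne(0,1,1)$ it is a newform of level $M$, which we call $f$. In the \emph{exceptional} case $(k,\psi,\tau)=(0,1,1)$ we take for $f$ one of the newforms $E_{2,\ell}=E_2(z)-\ell E_2(\ell z)$, with $\ell\neq p$ prime.

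We assume that $p\nmid R$, which is exactly the condition for $f$ to have a refinement of finite non-zero slope. We allow $p\mid Q$. The \emph{evil} refinement is
\[ f_\beta(z)=f(z)-\psi(p)f(pz),\qquad \beta=\tau(p)p^{k+1}. \]
Put $N_0=\mathrm{lcm}(M,p)$. The level of $f_\beta$ is $N_0$ in the normal case and $p\ell$ in the exceptional case. Its eigenvalues include
\begin{equation}\label{e:x}
T_q\mapsto\psi(q)+\tau(q)q^{k+1},\qquad \langle d\rangle\mapsto\psi\tau(d),\qquad U_p\mapsto\beta,
\end{equation}
where $q$ runs over the primes not dividing the level.

Let $\D_k$ be the module of locally analytic distributions of weight $k$ on $\Z_p$. We write $\Symb^\pm_\Gamma(\D_k)$ for Stevens' spaces of overconvergent modular symbols, the sign being the eigenvalue of $\iota=\mat{1&0\\0&-1}$. A symbol $\Phi$ has a $p$-adic $L$-function
\[ L_p(\Phi,\sigma)=\int_{\Z_p^*}\sigma\ d\Phi(\{\infty\}-\{0\}). \]
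It is analytic in the continuous character $\sigma\colon\Z_p^*\to\C_p^*$, and it vanishes unless $\sigma(-1)$ is the sign of $\Phi$. Take for $\Gamma$ the group $\Gamma_1$ of the level of $f_\beta$. If the eigenspaces $\Symb^\pm_\Gamma(\D_k)[f_\beta]$ for all the Hecke operators are lines, with generators $\Phi^\pm$, one sets $L_p(f_\beta,\sigma)=L_p(\Phi^{\sigma(-1)},\sigma)$. Each half of this function is then defined up to a non-zero scalar.

Bella\"iche \cite{Be} proved that these eigenspaces are lines when $p\nmid M$ and $f$ is \emph{decent}. In the terminology of \cite{BD}, $f$ is indecent if $k=0$ and, for some prime $\ell$, the characters $\psi$ and $\tau$ have the same non-trivial $\ell$-component. Every Eisenstein series of weight $2$ has infinitely many indecent twists. Whether multiplicity one holds for them is left open in the first footnote of \cite{BD}.

We use the notation of \cite{BD} for the functions in the answer. For a primitive character $\nu$, the Kubota--Leopoldt function $L_p(\nu,\sigma)$ is the meromorphic function of $\sigma$ such that
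\begin{equation}\label{e:KL}
L_p(\nu,z^m)=\begin{cases}(1-\nu(p)p^{-m})L(\nu,m)& m\le0,\ \nu(-1)=(-1)^{m+1},\\
(1-\nu^{-1}(p)p^{m-1})L(\nu^{-1},1-m)& m\ge1,\ \nu(-1)=(-1)^m.\end{cases}
\end{equation}
It has finitely many zeros. It has no pole at a character $z^m$, $m\in\Z$, except that $\zeta_p=L_p(1,\cdot)$ has simple poles at $m=0,1$. Let $\log_p^{[k+1]}(\sigma)=\prod_{m=0}^k(\sigma'(1)-m)$, where $\sigma'$ is the derivative of $\sigma$. For $\sigma(-1)=\epsilon$ put
\[ \LL(\sigma)=\sigma^{-1}(R)\log_p^{[k+1]}(\sigma)\,L_p(\psi,\sigma z)\,L_p(\tau,\sigma z^{-k}). \]

\begin{theorem}\label{t:main}
Let $f$ be any new Eisenstein series with an evil refinement $f_\beta$. For both signs, $\Symb_\Gamma^\pm(\D_k)[f_\beta]$ has dimension one. If $\sigma(-1)=-\epsilon$ then $L_p(f_\beta,\sigma)=0$. If $\sigma(-1)=\epsilon$ then, up to a non-zero constant,
\[ L_p(f_\beta,\sigma)=\begin{cases}\LL(\sigma)&\text{in the normal case},\\
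(1-\sigma^{-1}(\ell))\,\LL(\sigma)&\text{if } f=E_{2,\ell}.\end{cases} \]
\end{theorem}

In fact we find all the evil eigensymbols, new or old. Let $N=N_0N'$ with $p\nmid N'$. Let $E^\pm(N)\subset\Symb^\pm_{\Gamma_1(N)}(\D_k)$ be the eigenspace of the system (\ref{e:x}), with no condition on the $U_\ell$ for $\ell\ne p$. Write $\nd(m)$ for the number of divisors of $m$.

\begin{theorem}\label{t:levels}
\begin{itemize}
\item[(i)] The space $E^{-\epsilon}(N)$ has dimension $\nd(N')$. Its elements are boundary symbols, and their $p$-adic $L$-functions vanish.
\item[(ii)] The map $\Phi\mapsto L_p(\Phi,\cdot)$ is an isomorphism from $E^\epsilon(N)$ onto the space of functions
\[ \LL(\sigma)\sum_{t\mid N'}c_t\,\sigma^{-1}(t), \]
where the constants $c_t$ are arbitrary in the normal case, and satisfy $\sum c_t=0$ in the exceptional case.
\end{itemize}
\end{theorem}

So the operators $U_\ell$, $\ell\neq p$, can be omitted in Theorem~\ref{t:main}, except for the minus part of $E_{2,\ell}$.

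In \cite{Be}, multiplicity one is deduced from the smoothness of the eigencurve, and \cite{BD} mentions smoothness as a possible route to the indecent case. Our last result shows that this route is not available in general. For $k=0$ put
\[ \delta=\#\{\ell\mid M \text{ prime}:\eta(\ell)=1\}-\begin{cases}1&\text{if }\eta=1,\\0&\text{if }\eta\neq1.\end{cases} \]

\begin{theorem}\label{t:curve}
Let $f$ be normal of weight $2$, and let $p\nmid 2M$. At the point $f_\beta$, the eigencurve of tame level $\Gamma_1(M)$ is a local complete intersection, and the families of modular symbols of each sign form a free module of rank one over its local ring. The fibre of the weight map has a tangent space of dimension $\delta$ at this point. If $\delta=0$, the weight map is \'etale there. If $\delta>0$, the eigencurve is singular there, and the weight map has local degree at least $2^\delta$.
\end{theorem}

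For example, if $\psi=\tau$ is the primitive character of conductor $12$, then $f_\beta$ is a singular point for every $p\ge5$.

\begin{remark}
The formulas in Theorem~\ref{t:main} are those of \cite{BD}; the one for $E_{2,\ell}$ was conjectured by Stevens. Steele \cite{Steele} gave a second proof in many decent cases, using the Shintani cocycle and Bella\"iche's multiplicity one theorem. Versions for Euler systems are studied in \cite{LR,PRW}. For indecent $f$, it is noted in \cite{BD} that there is a \emph{partial} modular symbol with $L$-function $\LL$. What is added here is the existence of a full symbol with this $L$-function, its uniqueness, and the extension to all levels and to $p\mid M$.
\end{remark}

\begin{remark}
Smoothness at evil points was first proved by Bella\"iche and Chenevier \cite{BC}, in tame level one. Majumdar \cite{Maj} treated $E_{2,\ell}$, as well as $E_{2,\psi,\psi^{-1}}$ for $\psi$ of prime conductor, and found a singular old point in tame level $\ell_1\ell_2$. For $k>0$ the weight map is conjectured to be \'etale at $f_\beta$. This amounts to the non-vanishing of a Kubota--Leopoldt value, which we neither prove nor use.
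\end{remark}

Here is an outline of the proof. As in \cite{BD}, we pass to the ordinary Eisenstein series of weight $-k$ by means of Stevens' operator $\Theta_k$. We use cohomology without supports in place of partial modular symbols. The evil generalized eigenspace of sign $\epsilon$ is then identified with a piece of the ordinary $H^1$ in negative weight, and that of sign $-\epsilon$ with the dual piece of $H^1_c$. After removing Euler factors, it suffices to show that the first piece is free of rank one over a Gorenstein Hecke algebra.

For this we apply the Wiles--Lenstra numerical criterion over the local ring of weight space, with the Eisenstein family as augmentation. The Iwasawa main conjecture bounds the cotangent module from above. The constant terms and periods of Eisenstein series bound the congruence module from below. A prime $\ell$ with $\eta(\ell)=1$, which in weight $2$ may destroy smoothness, contributes exactly $1$ to each bound. The two bounds agree, and this gives both multiplicity one and the factorization.

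Several of these ideas are borrowed. Eisenstein periods were put in families by Stevens \cite{Ste} and by Darmon and Dasgupta \cite{DD}, and our regularization at the cusps is a form of the one in \cite{Ste}. Eisenstein congruence modules in Hida families were computed by Ohta \cite{Oh}. The bound on the Eisenstein ideal follows the method of Ribet and Wiles in the form used in \cite{BC}. The numerical criterion was applied to Eisenstein ideals in \cite{CE}, and to Hida's Hecke algebra by Wake and Wang-Erickson \cite{WW}. Its use to prove freeness is due to Diamond \cite{Di}; see also \cite{BP} for freeness of modular symbols at Eisenstein primes. Our choice of auxiliary level is that of Wiles \cite{Wi95}.

\section{Modular symbols and their moments}

\subsection{Notations and Hecke operators}\label{s:notation}

We identify $\C$ with $\overline\Q_p$. The coefficient field $L$ is a finite extension of $\Q_p$ containing the values of $\psi$ and $\tau$, with integers $\mathcal O$ and residue field $\F$. A \emph{level} is an integer $N=N_0N'$ with $p\nmid N'$, and $\Gamma=\Gamma_1(N)$. The letter $\ell$ always denotes a prime other than $p$. We put $n_0=-2-k$.

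Consider the monoid of matrices $\gamma=\mat{a&b\\c&d}$ over $\Z_{(p)}$ with $\det\gamma\ne0$, $p\nmid a$ and $p\mid c$. In weight $n\in\Z$ it acts on the Tate algebra $L\langle z\rangle$ by
\begin{equation}\label{e:action}
(\gamma\varphi)(z)=(a-cz)^n\varphi\Bigl(\frac{dz-b}{a-cz}\Bigr).
\end{equation}
The continuous dual $D_n$ is a right module. An element $\mu\in D_n$ is the same as a bounded sequence of moments $\mu(z^j)$. For $n\ge0$, let $\V_n$ be the dual of the space of polynomials of degree at most $n$.

Let $\Delta$ be the group of divisors on $\mathbb P^1(\Q)$, and $\Delta^0$ the subgroup of degree zero. The monoid acts on homomorphisms from these groups to a right module $W$ by $(\Phi|\gamma)(Z)=\Phi(\gamma Z)|\gamma$, and
\[ \Symb_\Gamma(W)=\Hom(\Delta^0,W)^\Gamma=H^1_c(\Gamma,W). \]
The class of a symbol $\Phi$ in $H^1(\Gamma,W)$ is that of the cocycle $\gamma\mapsto\Phi(\{c\}-\{\gamma^{-1}c\})$, for any cusp $c$. It is zero if and only if $\Phi$ is a \emph{boundary symbol}, that is, extends to an element of $\Hom(\Delta,W)^\Gamma$.

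On symbols we have the operators $U_t=\sum_{a=0}^{t-1}\mat{1&a\\0&t}$ and, for $p\nmid t$, the operators $V_t\colon\Phi\mapsto t^{-1}\Phi|\mat{1&0\\0&1/t}$, which multiply the level by $t$. On modular forms $V_t$ is $g(z)\mapsto g(tz)$. All operators act on the right. Those attached to different primes commute, $V_\ell U_\ell=1$, and in weight $n$ we have $T_q=U_q+q^{n+1}\langle q\rangle V_q$ for $q\nmid N$.

Let $\HH$ be generated by $U_p$, the $T_q$ for $q\nmid N$, and the diamond operators. Let $x$ be the system of $\HH$-eigenvalues (\ref{e:x}), and let $y$ be the ordinary system
\[ T_q\mapsto\tau(q)+\psi(q)q^{-k-1},\qquad\langle d\rangle\mapsto\psi\tau(d),\qquad U_p\mapsto\tau(p). \]
We write $W[x]$ for an eigenspace and $W_{(x)}$ for a generalized eigenspace.

We use the following standard facts; see \cite{PS}, \cite[\S3]{Be} and \cite{Ha}. The cohomology of $D_n$, with or without supports, has slope decompositions for $U_p$, and its finite slope part agrees with that of $\D_n$. Let $\Theta_k\colon D_{n_0}\to D_k$ be the injection dual to $(d/dz)^{k+1}$. It satisfies $(\Theta_k\mu)|\gamma=(\det\gamma)^{k+1}\Theta_k(\mu|\gamma)$. So it carries $y$ to $x$ and multiplies signs by $(-1)^{k+1}$; note that $(-1)^{k+1}\tau(-1)=-\epsilon$. The complex
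\begin{equation}\label{e:bgg}
0\longrightarrow D_{n_0}\xrightarrow{\ \Theta_k\ }D_k\longrightarrow\V_k\longrightarrow0
\end{equation}
has homology killed by the matrices $\mat{1&a\\0&p}$, and gives long exact sequences on finite slope parts.

We may therefore regard $E^\pm(N)$ as a space of $D_k$-valued symbols. If $\Phi|U_p=\beta\Phi$, then for $j\ge0$
\begin{equation}\label{e:Lmom}
\begin{split}
L_p(\Phi,z^j)&=(1-p^j/\beta)\,\Phi(\{\infty\}-\{0\})(z^j),\\
L_p(\Phi|V_t,\sigma)&=t^{-1}\sigma^{-1}(t)L_p(\Phi,\sigma).
\end{split}
\end{equation}

\subsection{Boundary symbols}\label{s:boundary}

Let $n\in\Z$. Let $F$ be a $\Gamma$-invariant function on the primitive column vectors of $\Z^2$, with $F(-u,-v)=(-1)^nF(u,v)$. It depends only on $(u,v)$ modulo $N$. Put
\[ b_F(\{u/v\})(\varphi)=F(u,v)\,v^n\varphi(u/v). \]
For $n\ge0$ this defines an element of $\Hom(\Delta,\V_n)^\Gamma$. Every element has this form, because a non-trivial unipotent matrix fixes a single line in $\V_n$. If $F(u,v)=0$ whenever $p\mid v$, the formula defines an element of $\Hom(\Delta,D_n)^\Gamma$, for any $n$.

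\begin{lemma}\label{l:dirac}
The operators $T_q$, $\langle d\rangle$ and $\iota$ act on $b_F$ by replacing $F(u,v)$ with
\[ F(q^{-1}u,v)+q^{n+1}F(u,qv),\qquad F(d^{-1}u,dv),\qquad F(-u,v) \]
respectively, the arguments being read modulo $N$. In particular, if $q\equiv-1\pmod N$ then $b_F|T_q=(1+(-1)^nq^{n+1})\,b_F|\iota$.
\end{lemma}

\begin{proof}
Extend $F$ to a homogeneous function of degree $-n$ on $\Q^2\smallsetminus\{0\}$. By (\ref{e:action}), a matrix $\gamma$ replaces $F(w)$ with $(\det\gamma)^nF(\gamma w)$. This settles $\langle d\rangle$ and $\iota$. The $q+1$ matrices defining $T_q$ are congruent to $\mat{1&*\\0&q}$ modulo $N$. Exactly one of them sends a given primitive vector to $q$ times a primitive vector, and the other $q$ send it to primitive vectors. This gives the formula for $T_q$.
\end{proof}

Let $n\ge0$. A form $g\in M_{n+2}(\Gamma)$ has a class $[g]\in H^1(\Gamma,\V_n\otimes\C)$, given by the cocycle $\gamma\mapsto(\varphi\mapsto\int_{\gamma^{-1}z_0}^{z_0}g\varphi\,dz)$. By Eichler--Shimura theory, $H^1$ and $H^1_c$ of $\V_n\otimes\C$ are each the sum of a cuspidal part and an Eisenstein part. Each $\iota$-eigenspace of either cuspidal part is isomorphic to $S_{n+2}(\Gamma)$ as a Hecke module. The map $g\mapsto[g]$ identifies the space of Eisenstein series with the Eisenstein part of $H^1$, while the Eisenstein part of $H^1_c$ is the space of boundary symbols.

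The Poincar\'e pairing, twisted by the Fricke involution, puts $H^1_c$ and $H^1$ in duality. The Hecke operators are self-adjoint, and $\iota$, which reverses orientation, is anti-self-adjoint. So Lemma~\ref{l:dirac} has the following consequence.

\begin{lemma}\label{l:signs}
The generalized eigenspace of an Eisenstein system $T_q\mapsto\nu_1(q)+\nu_2(q)q^{n+1}$ has sign $\nu_1(-1)$ in $H^1_c(\Gamma,\V_n)$, and sign $-\nu_1(-1)$ in $H^1(\Gamma,\V_n)$.\qed
\end{lemma}

Now take $n=n_0$ and $N=N_0$. Let $F(u,v)=\tau^{-1}(u)\psi(v/R)$ if $R\mid v$ and $p\nmid v$, and $F(u,v)=0$ otherwise. If $p\nmid v$, only one of the cusps $(u+av)/pv$, $0\le a<p$, is $p$-integral, and this gives $b_F|U_p=\tau(p)b_F$. By Lemma~\ref{l:dirac}, $b_F$ has system $y$ and sign $\tau(-1)$. As in \cite[\S5]{BD}, we obtain a non-zero boundary symbol
\begin{equation}\label{e:bd}
\Phi_{\rm bd}=\Theta_kb_F\in E^{-\epsilon}(N_0).
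\end{equation}
Its value on $\{\infty\}-\{0\}$ is a multiple of $\varphi\mapsto\varphi^{(k+1)}(0)$, so its $p$-adic $L$-function is zero by (\ref{e:Lmom}).

\subsection{Two vanishing lemmas}

Let $\Phi\in\Symb_\Gamma(D_k)$ satisfy $\Phi|U_p=\beta\Phi$. It is determined by the functions
\[ \mu_j(c)=\Phi(\{\infty\}-\{c\})\bigl((z-c)^j\bigr),\qquad c\in\Q/\Z,\quad j\ge0. \]
A matrix $\mat{1&a\\0&d}$ replaces $\mu_j(c)$ with $d^j\mu_j((c+a)/d)$. We claim:
\begin{equation}\label{e:periodic}
\text{if $j\ne k+1$ and $\mu_j$ vanishes outside $\Z_{(p)}/\Z$, then $\mu_j=0$.}
\end{equation}
Indeed, the $U_p$-equation then reads $\beta\mu_j(c)=p^j\mu_j(p^{-1}c)$ on the group $\Z_{(p)}/\Z$. Multiplication by $p$ permutes this group with finite orbits, and $p^j/\beta$ is not a root of unity.

The first lemma extends one in \cite[\S6.3]{BD} to every level.

\begin{lemma}\label{l:noboundary}
The space $E^\epsilon(N)$ contains no non-zero boundary symbol.
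\end{lemma}

\begin{proof}
An element of $D_k$ fixed by a non-trivial translation kills all polynomials, so it is zero. Hence $D_k^\Gamma=0$, and a boundary symbol with system $x$ extends uniquely to an eigenvector $b\in\Hom(\Delta,D_k)^\Gamma$. For the same reason $b$ vanishes at the cusps outside $\Z_{(p)}$, which are $\Gamma_0(p)$-equivalent to $\infty$. By (\ref{e:periodic}), $b(\{c\})$ is a multiple of $\varphi\mapsto\varphi^{(k+1)}(c)$ for $c\in\Z_{(p)}$. So $b=\Theta_kb_F$ for some $F$ of weight $n_0$.

Take a prime $q\equiv-1\pmod N$. Lemma~\ref{l:dirac} gives $b|T_q=-(1+(-1)^kq^{k+1})\,b|\iota$. Since $x(T_q)=\epsilon(1+(-1)^kq^{k+1})$, we get $b|\iota=-\epsilon b$.
\end{proof}

\begin{lemma}\label{l:ihara}
Let $\Phi\in\Symb_\Gamma(D_k)$ satisfy $\Phi|U_p=\beta\Phi$, and let $u\in\{0,\psi(\ell),\tau(\ell)\ell^{k+1}\}$. If $\Phi|(1-uV_\ell)=0$, then $\Phi=0$.
\end{lemma}

\begin{proof}
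We have $\mu_j(c)=u\ell^{-1-j}\mu_j(\ell c)$. The sequence $\ell^mc$ in $\Q/\Z$ is eventually periodic, and $u\ell^{-1-j}$ is not a root of unity if $j\ne k$. So $\mu_j=0$ for $j\ne k$. Then
\[ \Phi(\{\infty\}-\{c\})(z^m)=\binom mk c^{m-k}\mu_k(c). \]
This is bounded in $m$, so $\mu_k(c)=0$ for $c\notin\Z_{(p)}$. Now apply (\ref{e:periodic}).
\end{proof}

\subsection{The moments of a cohomology class}\label{s:mom}

Put $\gamma_\infty=\mat{1&-1\\0&1}$ and $\gamma_0=\mat{1&0\\N&1}$. Let $B_m(z)$ be the Bernoulli polynomials. Given a weight $n$ and an integer $j\ge1$ with $r=n-j+1\ne0$, put
\[ \varphi_\infty=\frac{B_{j+1}(z)}{j+1},\qquad
\varphi_0=\frac1r\sum_{m\ge0}\binom rm B_m(0)(-N)^{m-1}z^{m+j-1}. \]
These lie in $L\langle z\rangle$, since $p\mid N$ and $pB_m(0)\in\Z_p$. They satisfy
\begin{equation}\label{e:primitive}
(\gamma_\infty-1)\varphi_\infty=z^j=(\gamma_0-1)\varphi_0.
\end{equation}
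The first equality is the difference equation of $B_{j+1}$. For $r>0$ the second is that of $B_r$: we have $\varphi_0=(-N)^{r-1}z^nB_r(w)/r$ with $w=-1/(Nz)$, and $\gamma_0$ replaces $w$ with $w+1$. It follows for all $r$, being a polynomial identity in $r$ for each coefficient.

For a cocycle $\xi$ with values in $D_n$ we define
\[ \mom_j(\xi)=\xi(\gamma_\infty)(\varphi_\infty)-\xi(\gamma_0)(\varphi_0). \]
By (\ref{e:primitive}) this depends only on the class of $\xi$. If $1\le j\le n-1$, then $\varphi_\infty$ and $\varphi_0$ are polynomials of degree at most $n$, so $\mom_j$ is defined on $H^1(\Gamma,\V_n)$.

\begin{lemma}\label{l:mom}
\begin{itemize}
\item[(i)] If $\xi$ is the class of a symbol $\Phi$, then $\mom_j(\xi)=\Phi(\{\infty\}-\{0\})(z^j)$.
\item[(ii)] If $\xi\in H^1(\Gamma,D_{n_0})$ and $j\ge k+2$, then
\[ \mom_j(\Theta_k\xi)=j(j-1)\cdots(j-k)\mom_{j-k-1}(\xi). \]
\item[(iii)] If $g\in M_{n+2}(\Gamma)$ and $1\le j\le n-1$, then
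\[ \mom_j[g]=j!\,(-2\pi i)^{-j-1}L(g,j+1). \]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{e:primitive}), the two terms are $\Phi(\{\infty\}-\{c\})(z^j)$ and $\Phi(\{0\}-\{c\})(z^j)$.

(ii) We check that $(d/dz)^{k+1}$ sends $\varphi_\infty$ and $\varphi_0$ to $j\cdots(j-k)$ times their analogues of weight $n_0$ and index $j-k-1$. For $\varphi_\infty$, use $B_m'=mB_{m-1}$. For $\varphi_0$, use (\ref{e:primitive}) and the injectivity of $\gamma_0-1$ in weight $n_0$, where it sends $z^m$ to $N(m-n_0)z^{m+1}$ plus higher terms.

(iii) Let $\xi$ be the cocycle defining $[g]$, and $a_0$ the constant term of $g$. As $\int_w^{w+1}B_m(z)\,dz=w^m$, we have
\[ \xi(\gamma_\infty)(\varphi_\infty)=\int_{z_0}^{i\infty}(g-a_0)z^j\,dz-a_0\frac{z_0^{j+1}}{j+1}. \]
Let $a_0'z^{-n-2}$ be the term that describes the growth of $g$ at $0$. The same computation in the variable $w$ gives
\[ -\xi(\gamma_0)(\varphi_0)=\int_0^{z_0}(g-a_0'z^{-n-2})z^j\,dz+a_0'\frac{z_0^{j-n-1}}{j-n-1}. \]
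The sum is Hecke's expression for the value at $s=j+1$ of the analytic continuation of $\int_0^{i\infty}(g-a_0)z^{s-1}dz=\Gamma(s)(-2\pi i)^{-s}L(g,s)$.
\end{proof}

\section{Ordinary cohomology in families}

In this section $N\ge5$, so that $\Gamma$ is torsion-free and has regular cusps.

\subsection{Control, duality and residues}

Let $A=\mathcal O[[X]]$, with maximal ideal $\m_A$. Define $\kappa\colon\Z_p^*\to A^*$ by $\kappa(a)=a^{n_0}\exp(pX\log_pa)$. If $n\equiv n_0\pmod{(p-1)p^2}$, then \emph{specialization at $n$} is the map $X\mapsto(n-n_0)/p$. It sends $\kappa$ to $z^n$.

For a matrix in our monoid, $\kappa(a-cz)$ lies in the ring $A\langle z\rangle$ of $p$-adically restricted power series, and is congruent to $a^{n_0}$ modulo $p$. So (\ref{e:action}), with $\kappa$ in place of the $n$th power, defines an action on $A\langle z\rangle$ and on its dual $\bD=\prod_{j\ge0}A$. Let $\bH$ and $\bH_c$ be the ordinary parts of $H^1(\Gamma,\bD)$ and $H^1_c(\Gamma,\bD)$.

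Choose representatives $c=u/v$, in lowest terms, for the $\Gamma$-classes of cusps with $p\mid v$. For any cusp $c$, let $\gamma_c$ generate its stabilizer in $\Gamma$. If $p\mid v$ then $\gamma_c$ fixes $\kappa(u-vz)$, and we put
\[ \Res_c(\xi)=\xi(\gamma_c)\bigl(\kappa(u-vz)\bigr),\qquad\xi\in\bH. \]
The same formula applies in weight $n$. Up to sign, $\Res_c[g]$ is the width of $c$ times the constant term of $g$ at $c$.

The next proposition belongs to the theory of Hida and Ohta (compare \cite{Oh}). We include a proof that applies to every $p$.

\begin{prop}\label{p:hida}
\begin{itemize}
\item[(i)] The $A$-modules $\bH$ and $\bH_c$ are finite free. After inverting $p$, their specializations at $n$ are the ordinary parts of $H^1(\Gamma,D_n)$ and $H^1_c(\Gamma,D_n)$. The ordinary parts vanish in the other degrees. For $n>0$ one may replace $D_n$ with $\V_n$.
\item[(ii)] There is a perfect pairing $\bH_c\times\bH\to A$ for which all Hecke operators, including the $U_\ell$ for $\ell\mid N$, are self-adjoint, and $\iota$ is anti-self-adjoint.
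\item[(iii)] The sequence $\bH_c\to\bH\xrightarrow{\Res}\bigoplus_cA$ is exact, and stays exact after any base change.
\end{itemize}
\end{prop}

\begin{proof}
(i) Each cohomology is computed by a bounded complex whose terms are finite sums of copies of $\bD$, and $U_p$ lifts to this complex. The matrix $\alpha_a=\mat{1&a\\0&p}$ sends $\mu$ to $\varphi\mapsto\mu(\varphi(pz-a))$, so it has finite image modulo each power of $\m_A$. Hence $U_p^{m!}$ converges to a projector. Its image is a complex of finite free $A$-modules, whose formation commutes with specialization.

Modulo $\m_A$, the $\alpha_a$ kill the kernel of the map $\bD/\m_A\to\F$, $\mu\mapsto\mu(1)$. So the reduction of our complex computes ordinary cohomology with coefficients in $\F$. This lives in degree $1$, since $H^0_c=H^2=0$ and $U_p$ acts by $p$ on $H^0$ and $H^2_c$. The complex is therefore homotopy equivalent to a free module in degree $1$. For the last claim, note that the $\alpha_a$ are divisible by $p^{n+1}$ on the unit ball of the kernel of $D_n\to\V_n$.

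(ii) For $\mu,\mu'\in\bD$ put $\{\mu,\mu'\}=(\mu\otimes\mu')(\kappa(1+Nzz'))$. If $N\mid c$, a substitution shows that
\[ \bigl\{\mu|\mat{a&b\\c&d},\,\mu'\bigr\}=\bigl\{\mu,\,\mu'|\mat{a&c/N\\Nb&d}\bigr\}. \]
The anti-involution appearing here is the adjugate followed by conjugation by $\mat{0&-1\\N&0}$. It preserves $\Gamma$, $\iota$, and the double cosets of the Hecke operators. So the cup product, twisted by the Fricke involution, gives a pairing with the stated adjoints. Modulo $\m_A$ we have $\{\mu,\mu'\}=\mu(1)\mu'(1)$. The pairing thus reduces to the twisted Poincar\'e pairing over $\F$, which is perfect.

(iii) This is a complex of finite free modules over a local ring, so it is enough to prove exactness modulo $\m_A$. Let $\xi\in\Hom(\Gamma,\F)$ be ordinary, with $\xi(\gamma_c)=0$ for all $c\notin\Z_{(p)}$. For any cusp $c$, the number $(\xi|U_p)(\gamma_c)$ is a sum of values of $\xi$ at elements $\alpha_a\gamma_c^m\alpha_a^{-1}$ of $\Gamma$. Such an element fixes $\alpha_ac$, so the value is zero if $\alpha_ac\notin\Z_{(p)}$. If $\alpha_ac\in\Z_{(p)}$, then $c$ and $\alpha_ac$ have the same denominator, $\alpha_a\gamma_c\alpha_a^{-1}=\gamma_{\alpha_ac}^{\pm p}$, and the value is zero again. So $\xi|U_p$ comes from $H^1_c$. As $\xi$ is ordinary, so does $\xi$.
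\end{proof}

\subsection{Localization at the Eisenstein point}\label{s:local}

Let $\bT$ be the $A$-algebra of endomorphisms of $\bH$ generated by $\HH$. By duality it acts on $\bH_c$. It is reduced, because $\HH$ acts semisimply on ordinary forms of weight at least $3$. The ordinary refinements of the series $E_{n+2,\tau,\psi}$ (note the order of the characters) give a homomorphism $\Eis\colon\bT\to A$ with
\[ T_q\mapsto\tau(q)+\psi(q)q\kappa(q),\qquad\langle d\rangle\mapsto\psi\tau(d),\qquad U_p\mapsto\tau(p). \]
It reduces to $y$ modulo $X$. Let $\Lambda=L[[X]]$, and let $\T$ be the local factor of $\bT\otimes_A\Lambda$ through which $\Eis$ factors. It is reduced and finite free over $\Lambda$. The diamond operators have finite order, so they are scalars in $\T$. Put
\[ \MM=(\bH\otimes_\bT\T)^{\iota=-\tau(-1)},\qquad\MM_c=(\bH_c\otimes_\bT\T)^{\iota=\tau(-1)}. \]
By Proposition~\ref{p:hida}(ii), $\MM_c\simeq\Hom_\Lambda(\MM,\Lambda)$.

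From now on $n$ is a positive integer, congruent to $n_0$ modulo $(p-1)p^2$, and $p$-adically as close to $n_0$ as needed. The ring of power series in $X$ with positive radius of convergence is henselian. So the idempotent defining $\T$ has convergent coefficients, and can be specialized at $n$. We call an ordinary system of $\HH$-eigenvalues in $M_{n+2}(\Gamma)$ \emph{near} if it sends this idempotent to $1$.

An identity between Hecke operators with convergent coefficients holds on $\bH\otimes_\bT\T$ as soon as it holds on the near eigenspaces for all $n$. The values of near systems at a given operator tend to its value under $y$ as $n\to n_0$. Only finitely many pairs of characters occur in level $N$, so the only near Eisenstein system is that of $E_{n+2,\tau,\psi}$. By Lemma~\ref{l:signs}, $\MM$ specializes to the sum of the near eigenspaces of $M_{n+2}(\Gamma)$. Likewise $(\bH_c\otimes_\bT\T)^{\iota=-\tau(-1)}$ specializes to the sum of those of $S_{n+2}(\Gamma)$.

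Let $\GG$ be the Galois group of the maximal extension of $\Q$ unramified outside $N\infty$, and $\chi$ its $p$-adic cyclotomic character. We use arithmetic Frobenius elements. By Chebotarev's theorem and the compactness of $\bT$, the Galois representations $\rho_g$ of the ordinary eigenforms $g$ give a continuous pseudocharacter $\tr\colon\GG\to\bT$ with $\tr(\Frob_q)=T_q$. Over $\T$ its determinant is $\tau\chi_2$, where
\[ \chi_2=\psi\cdot\chi\cdot(\kappa\circ\chi), \]
and $\Eis\circ\tr=\tau+\chi_2$.

Let $S$ be the set of primes $\ell\ne p$ dividing $N$. Put
\[ \nu_\ell=\max(1,\ord_\ell Q)+\max(1,\ord_\ell R),\qquad N_S=p^{\ord_pN_0}\prod_{\ell\in S}\ell^{\nu_\ell}. \]
Let $P_\ell(Y)$ be the monic polynomial whose roots are the non-zero numbers among $\tau(\ell)$ and $\psi(\ell)\ell^{-k-1}$. Its degree is $\nu_\ell-\ord_\ell M$. A superscript $\circ$ will denote the part of a module on which all the $U_\ell$, $\ell\in S$, are nilpotent.

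\begin{lemma}\label{l:local}
\begin{itemize}
\item[(i)] For $\ell\in S$ there is a monic lift $\bP_\ell\in\T[Y]$ of $P_\ell$ such that $U_\ell^{\ord_\ell N-\nu_\ell+1}\bP_\ell(U_\ell)$ kills $\MM$ and $\MM_c$.
\item[(ii)] The newform of a near system has level dividing $N_S$. If $\ell\mid M$, the exponent of $\ell$ in this level is $\ord_\ell M$.
\item[(iii)] If $N_S\mid N$, then $\MM^\circ$ has rank $e\cdot\nd(N/N_S)$, where $e$ is the number of near systems in level $N_S$ and weight $n+2$.
\end{itemize}
\end{lemma}

Since $\bP_\ell(0)$ is a unit, (i) shows that $\MM^\circ$ and $\MM_c^\circ$ are direct summands, dual to each other, whose formation commutes with specialization. If $N=N_S$, they are killed by the $U_\ell$.

\begin{proof}
Let $s$ lie in the inertia group $I_\ell$. By Grothendieck's monodromy theorem, the eigenvalues of each $\rho_g(s)$ are roots of unity. Their degree over $L$ is bounded, so only finitely many occur. Thus $\tr(s)$ is a root of a separable polynomial over $L$, and its image in the local ring $\T$ is the constant $\psi(s)+\tau(s)$.

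Let $g$ be the newform of a near system. We have just seen that $\rho_g|_{I_\ell}$ has semisimplification $\psi\oplus\tau$, so its Swan conductor is $\nu_\ell-2$. Let $P_g$ be the characteristic polynomial of Frobenius on the $I_\ell$-coinvariants. By Carayol's theorem \cite{Ca}, the level and the Euler factor of $g$ at $\ell$ are those of $\rho_g$. So the exponent of $\ell$ in the level of $g$ is $\nu_\ell-\deg P_g$. By the theory of newforms, $U_\ell$ has characteristic polynomial
\begin{equation}\label{e:charpoly}
Y^{\ord_\ell N-\nu_\ell+1}P_g(Y)
\end{equation}
on the span of the forms $g|V_\ell^m$ of level dividing $N$. Fix a Frobenius element $\phi$ at $\ell$. There are three cases.
\begin{itemize}
\item If $\psi$ and $\tau$ are both ramified at $\ell$, then $P_g=1$. Take $\bP_\ell=1$.
\item If exactly one is ramified, then $\rho_g$ is locally the sum of an unramified and a ramified character. Choose $s\in I_\ell$ with $\zeta=\psi\tau(s)\ne1$. Then $\bP_\ell=Y-(\tr(s\phi)-\zeta\tr(\phi))/(1-\zeta)$ specializes to $P_g$.
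\item If neither is ramified, then $\bP_\ell=Y^2-\tr(\phi)Y+\tau\chi_2(\phi)$ specializes to a multiple of $P_g$.
\end{itemize}
This proves (i) and (ii). By (ii), the near systems are the same in levels $N$ and $N_S$ when $N_S\mid N$. As $P_g(0)\ne0$, (iii) follows from (\ref{e:charpoly}).
\end{proof}

\subsection{Comparison with critical modular symbols}

Put $K=H^0(\Gamma,\V_k)_{(x)}$. It is zero in the normal case. In the exceptional case it is a line of sign $+1=\epsilon$, on which each $U_\ell$ acts by $\ell$.

\begin{prop}\label{p:transfer}
The map $\Theta_k$ induces an isomorphism $\MM_c/X\MM_c\simeq\Symb_\Gamma^{-\epsilon}(D_k)_{(x)}$ and an exact sequence
\[ 0\longrightarrow K\longrightarrow\MM/X\MM\longrightarrow\Symb^\epsilon_\Gamma(D_k)_{(x)}\longrightarrow0, \]
in which $\xi$ is sent to the unique element whose cohomology class is $\Theta_k\xi$.
\end{prop}

\begin{proof}
By (\ref{e:bgg}) and Proposition~\ref{p:hida}(i) we have exact sequences
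\begin{gather}
0\to H^1_c(\Gamma,D_{n_0})_{(y)}\to\Symb_\Gamma(D_k)_{(x)}\to\Symb_\Gamma(\V_k)_{(x)}\to0,\label{e:les1}\\
0\to K\to H^1(\Gamma,D_{n_0})_{(y)}\to H^1(\Gamma,D_k)_{(x)}\to H^1(\Gamma,\V_k)_{(x)}.\label{e:les2}
\end{gather}
By Lemma~\ref{l:signs}, the last term of (\ref{e:les1}) has sign $\epsilon$, which gives the first isomorphism. The last term of (\ref{e:les2}) has sign $-\epsilon$, so $H^1(\Gamma,D_k)^\epsilon_{(x)}$ is the quotient of $\MM/X\MM$ by $K$.

The map $\Symb^\epsilon_\Gamma(D_k)_{(x)}\to H^1(\Gamma,D_k)^\epsilon_{(x)}$ is injective, since a non-zero kernel would contain an eigenvector, contrary to Lemma~\ref{l:noboundary}. It remains to compare dimensions, using the sign $\epsilon$ part of (\ref{e:les1}). The near Eisenstein system has multiplicity $\nd(N')$ in $M_{n+2}(\Gamma)$. So by \S\ref{s:local} the first term contributes $\mathrm{rank}\,\MM-\nd(N')$. The last term has the dimension of $M_{k+2}(\Gamma)_{(x)}$, which is $\nd(N')-\dim K$. (In the exceptional case the non-holomorphy of $E_2$ imposes one linear condition.) The total is $\mathrm{rank}\,\MM-\dim K$, as required.
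\end{proof}

\section{A family of Eisenstein classes}\label{s:eis}

In this section and the next, $S$ is a non-empty finite set of primes different from $p$, containing all those that divide $M$, and $N=N_S$. We call $\ell\in S$ \emph{bad} if $k=0$ and $\eta(\ell)=1$. Put
\[ \mathcal Z=L_p(\eta^{-1},z^{-1}\kappa^{-1})\prod_{\ell\in S}\bigl(1-\eta(\ell)\ell^{-2}\kappa(\ell)^{-1}\bigr),\qquad h=\ord_X\mathcal Z. \]
As $\log_p\ell\ne0$, we have
\begin{equation}\label{e:h}
h=\ord_{\sigma=z^{k+1}}L_p(\eta^{-1},\sigma)+\#\{\text{bad primes}\}.
\end{equation}
The first term is negative only when $k=0$ and $\eta=1$. It is then $-1$, and all primes of $S$ are bad. So $h\ge0$.

\subsection{Constant terms}

Consider the ordinary eigenform
\[ g_n(z)=\sum_{m,d\ge1}\tau(m)\psi(d)d^{n+1}e^{2\pi imdz}\in M_{n+2}(\Gamma), \]
where $m$ is prime to $S$ and $d$ is prime to $N$. It comes from the ordinary refinement of $E_{n+2,\tau,\psi}$ by removing the Euler factors in $S$. It spans the space of forms with the same $\HH$-eigenvalues that are killed by all $U_\ell$, $\ell\in S$.

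We recall the functional equation. If $\nu$ is primitive of conductor $F_\nu$, with Gauss sum $G(\nu)$, and $w\ge2$ satisfies $\nu(-1)=(-1)^w$, then
\begin{equation}\label{e:fe}
\frac{(w-1)!}{(-2\pi i)^w}L(\nu,w)=\frac{G(\nu)}{2F_\nu^w}L(\nu^{-1},1-w).
\end{equation}

\begin{lemma}\label{l:const}
For each cusp $c\notin\Z_{(p)}$ we have $|\Res_c[g_n]|_p=O(|n-n_0|_p^h)$ as $n\to n_0$.
\end{lemma}

\begin{proof}
The group $\Gamma_0(N)$ acts on $g_n$ through a character of finite order. So we may assume that $c=u/v$ with $v>0$ and $p\mid v\mid N$. Put $w=n+2$, and let $a_c$ be the constant term of $g_n$ at $c$. As $t\to0^+$, $g_n(c+it)$ differs from $a_c(-ivt)^{-w}$ by an exponentially small term. Taking the residue at $s=w$ of its Mellin transform gives
\[ a_c=\frac{(w-1)!\,v^w}{(2\pi i)^w}\sum_m\frac{\tau(m)\theta(m)}{m^w},\qquad
\theta(m)=\frac1N\sum_{d\in(\Z/N\Z)^*}\psi(d)e^{2\pi imdu/v}, \]
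where $m$ is prime to $S$. If $m'$ is prime to $N$, then $\theta(mm')=\psi^{-1}(m')\theta(m)$. Write $L^S$ for an $L$-function without its Euler factors in $S$.

Suppose that $p\mid Q$. Then $\theta(m)=0$ unless $p\nmid m$ and $\ord_pv=\ord_pQ=\ord_pF_\eta$. The sum over $m$ is $\theta(1)L^S(\eta,w)$.

Suppose that $p\nmid Q$. Then $\ord_pv=1$, and $\theta(p^j)=(1-p)\psi(p)^{-j}\theta(1)$ for $j\ge1$. The sum over $m$ is
\[ \theta(1)(1-\eta(p)p^{1-w})L^S(\eta,w)=-\theta(1)\eta(p)p^{1-w}(1-\eta^{-1}(p)p^{w-1})L^S(\eta,w). \]

In both cases (\ref{e:fe}) and (\ref{e:KL}) show that $a_c$ is the product of a number independent of $n$, a $p$-adic unit, and the specialization of $\mathcal Z$ at $n$.
\end{proof}

\subsection{Periods and the congruence module}

Let $I$ be the kernel of $\Eis\colon\T\to\Lambda$. Consider the elements of $\bH$ which are killed by the $U_\ell$, $\ell\in S$, and on which $\bT$ acts through $\Eis$. They are defined by a finite system of linear equations over $A$. After specialization at any $n$, the solutions form the line spanned by $[g_n]$. So the solutions over $A$ form a module of rank one.

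Choose a solution $\EE\notin X\bH$. Its specializations are $\EE_n=\lambda_n[g_n]$ for some scalars $\lambda_n$, so it has sign $-\tau(-1)$. Thus
\[ \MM^\circ[I]=\Lambda\EE,\qquad\EE\notin X\MM^\circ. \]
For $j\ge1$ with $(-1)^{j+1}=\tau(-1)$, put
\[ c_j=\frac{G(\tau)}{2R^{j+1}}L(\tau^{-1},-j)\,L_p(\psi,z^{j+k+2})\prod_{\ell\in S}(1-\tau(\ell)\ell^{-j-1})(1-\psi(\ell)\ell^{-j-k-2}). \]

\begin{lemma}\label{l:lambda}
The $\lambda_n$ have a limit $\lambda$ as $n\to n_0$, and $\mom_j(\EE_{n_0})=\lambda c_j$ for all such $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:mom}(iii), (\ref{e:fe}) and (\ref{e:KL}), for $n>j$ we have
\[ \mom_j[g_n]=\frac{G(\tau)}{2R^{j+1}}L(\tau^{-1},-j)\,L_p(\psi,z^{j-n})\prod_{\ell\in S}(1-\tau(\ell)\ell^{-j-1})(1-\psi(\ell)\ell^{n-j}). \]
This tends to $c_j$. On the other hand, the definition of $\mom_j$ makes sense in weight $\kappa$, with $r=n_0+pX-j+1$, since $pNr\varphi_0\in A\langle z\rangle$. It gives an element $\mom_j(\EE)$ of $r^{-1}A[1/p]$, and $r$ does not vanish at $X=0$. Hence $\lambda_n\mom_j[g_n]=\mom_j(\EE_n)$ tends to $\mom_j(\EE_{n_0})$. Finally $c_j\ne0$ for large $j$, because $L_p(\psi,\cdot)$ has finitely many zeros. Both claims follow.
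\end{proof}

As $\T$ is reduced, $\MM^\circ[1/X]$ is a semisimple $\T[1/X]$-module, and $\Eis$ occurs in it. So there is a surjection $\pr\colon\MM^\circ\to\T/I=\Lambda$ of $\T$-modules.

\begin{prop}\label{p:lower}
We have $\ord_X\pr(\EE)\ge h$. The inequality is strict if $\lambda=0$.
\end{prop}

\begin{proof}
Put $m=h$ if $\lambda\ne0$ and $m=h+1$ if $\lambda=0$. The power series $\Res_c\EE$ specializes to $\lambda_n\Res_c[g_n]$. By Lemmas~\ref{l:const} and~\ref{l:lambda}, it is divisible by $X^m$. Proposition~\ref{p:hida}(iii), applied over $\Lambda/X^m$, gives $\EE=X^m\xi+\xi'$ with $\xi\in\bH\otimes_A\Lambda$ and $\xi'$ in the image of $\bH_c\otimes_A\Lambda$.

After applying the projector onto $\MM^\circ$, we may assume that $\xi,\xi'\in\MM^\circ$, and that $\xi'$ comes from $(\bH_c\otimes_\bT\T)^{\iota=-\tau(-1)}$. The specializations of this last module are cuspidal (\S\ref{s:local}), so $\Eis$ does not occur in its generic fibre. Hence $\pr(\xi')=0$.
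\end{proof}

\section{The Eisenstein ideal}

\subsection{Galois cohomology}

We use the main conjecture of Iwasawa theory, due to Mazur and Wiles \cite{MW} (see Greither \cite{Gr} for a proof that includes $p=2$), in the following form. Let $\mathfrak X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $\Q(\mu_{Np^\infty})$. Let $\nu$ be an $L$-valued primitive character of conductor dividing $N$, and let $m\in\Z$ be such that $\nu\chi^m$ is odd and different from $\chi$. Then the generalized $\nu\chi^m$-eigenspace of $\mathfrak X\otimes L$ has dimension $\ord_{\sigma=z^m}L_p(\nu^{-1},\sigma)$.

Let $W$ be a finite-dimensional representation of $\mathrm{Gal}(\Q(\mu_{Np^\infty})/\Q)$ whose constituents all equal $\nu\chi^m$, and whose socle is a line. Write $H^1_0(W)$ for the space of classes in $H^1(\GG,W)$ that are trivial at all primes dividing $N$. As $\nu\chi^m\neq1$, restriction to $\Q(\mu_{Np^\infty})$ embeds $H^1_0(W)$ in the space of equivariant maps $\mathfrak X\to W$. Therefore
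\begin{equation}\label{e:mc}
\dim H^1_0(W)\le\ord_{\sigma=z^m}L_p(\nu^{-1},\sigma).
\end{equation}

For $m\ge1$ let $W_m$ be $\Lambda/X^m$, with $\GG$ acting by $\tau\chi_2^{-1}$. Its socle is the line $W_1=L(\eta\chi^{k+1})$. Let $\Sel_m$ be the kernel of $H^1(\GG,W_m)\to H^1(\Q_p,W_m)$.

\begin{lemma}\label{l:selmer}
\begin{itemize}
\item[(i)] We have $\dim H^1(\GG,L(\eta^{-1}\chi^{-k-1}))\le1$.
\item[(ii)] We have $\dim\Sel_m\le h$ for all $m$. If $k=0$, then $X$ kills $\Sel_m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The character is neither trivial nor cyclotomic on the decomposition group of any prime. So the local $H^1$ is zero at $\ell\in S$, and is a line at $p$. Moreover $H^1_0=0$ by (\ref{e:mc}), since
\[ L_p(\eta,z^{-k-1})=(1-\eta(p)p^{k+1})L(\eta,-k-1)\ne0. \]

(ii) The modules $W_m$ have no invariants under the decomposition group of any prime. By the local Euler characteristic formula and local duality, $H^1(\Q_\ell,W_m)$ has the dimension of the local coinvariants of $W_m\otimes\chi^{-1}$. This is $1$ if $\ell$ is bad, as $\log_p\ell\neq0$, and $0$ otherwise. We have an exact sequence
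\begin{equation}\label{e:sel}
0\to H^1_0(W_m)\to\Sel_m\to\bigoplus_{\ell\text{ bad}}H^1(\Q_\ell,W_m),
\end{equation}
whose last term is killed by $X$. If $(k,\eta)\ne(0,1)$, the bound follows from (\ref{e:mc}) and (\ref{e:h}). If in addition $k=0$, then $L_p(\eta^{-1},z)\ne0$ by Brumer's theorem \cite{Br} on the non-vanishing of $p$-adic $L$-functions at $1$. So $H^1_0(W_m)=0$, and $X$ kills $\Sel_m$.

Suppose now that $k=0$ and $\eta=1$. The vanishing of invariants shows that $W_1\hookrightarrow W_m$ identifies $H^1$ of $W_1$ with the kernel of $X$ on $H^1$ of $W_m$, both globally and locally. By Kummer theory, $H^1(\GG,W_1)=\Z[1/N]^*\otimes L$. Valuations show that $H^1_0(W_1)=0$, and hence $H^1_0(W_m)=0$. By (\ref{e:sel}), $X$ kills $\Sel_m$, so $\Sel_m=\Sel_1$. Now $\Z[1/N]^*\otimes L$ has dimension $\#S+1$, and $\Sel_1$ is cut out by the independent linear forms $\ord_p$ and $\log_p$. Its dimension is $\#S-1=h$.
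\end{proof}

\begin{prop}\label{p:upper}
We have $\length_\Lambda I/I^2\le h$. If $k=0$, then $X$ kills $I/I^2$.
\end{prop}

\begin{proof}
For an ordinary eigenform $g$, the restriction of $\rho_g$ to the decomposition group $\GG_p$ has an unramified quotient of rank one, on which Frobenius acts by the $U_p$-eigenvalue \cite{Wi88}. Choose $s_0$ in the inertia group at $p$ such that $\chi_2(s_0)-1$ is a unit of $\Lambda$. Then $\tr(s_0)=\chi_2(s_0)+1$ in $\T$.

The ring $\T[1/X]$ is a product of fields. Over it, $\tr$ is the trace of a representation $\rho=\mat{a&b\\c&d}$, semisimple on each factor, with $\rho(s_0)=\mat{\chi_2(s_0)&0\\0&1}$. We have
\begin{equation}\label{e:entries}
a(s)=\frac{\tr(s_0s)-\tr(s)}{\chi_2(s_0)-1},\qquad d=\tr-a,\qquad b(s)c(s')=a(ss')-a(s)a(s').
\end{equation}
These functions take values in $\T$, and are continuous modulo each power of $X$. Modulo $I$ they are $\chi_2$, $\tau$ and $0$. By specializing at the near systems, we see that $b(s)c(s')=0$ for $s'\in\GG_p$, and that $d|_{\GG_p}$ is the unramified character with $d(\Frob_p)=U_p$. On each factor $\rho$ is either diagonal or irreducible, so $c$ vanishes on $\GG_p$.

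Let $B$ and $C$ be the $\T$-modules spanned by the values of $b$ and $c$. Multiplication by finitely many values of $b$ embeds $C$ in a power of $\T$, and symmetrically for $B$. So $B$ and $C$ are finitely generated. By (\ref{e:entries}) and the Artin--Rees lemma, $b$ and $c$ are continuous in their quotients of finite length.

We claim that $I=BC$. We have seen that $BC\subset I$. In a quotient of $\T/BC$ of finite length, $\log(d\tau^{-1})$ is a continuous homomorphism from $\GG$ to an $L$-vector space. It is unramified at $p$, so it is zero by class field theory. Thus modulo $BC$ we have $d=\tau$, and then $a=\chi_2$ and $U_p=\tau(p)$. This proves the claim.

Let $\m$ be the maximal ideal of $\T$. The maps $\phi\mapsto\tau^{-1}\cdot(\phi\circ b)$ and $\phi\mapsto\chi_2^{-1}\cdot(\phi\circ c)$ produce cocycles, and define $\Lambda$-linear maps
\[ \Hom(B/\m B,L)\to H^1(\GG,L(\eta^{-1}\chi^{-k-1})),\qquad\Hom_\Lambda(C/IC,\Lambda/X^m)\to\Sel_m. \]
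They are injective, because the cocycles vanish at $s_0$, and a coboundary that vanishes at $s_0$ is zero. By Lemma~\ref{l:selmer}, $B$ is cyclic, and $C/IC$ has length at most $h$ and is killed by $X$ if $k=0$. As $I=BC$ with $B$ cyclic, $I/I^2$ is a quotient of $C/IC$.
\end{proof}

\subsection{The numerical criterion}

We recall the criterion of Wiles and Lenstra \cite{Wi95,Le}. Let $\T$ be a finite free local algebra over a complete discrete valuation ring $\Lambda$. Let $\T\to\Lambda$ be an augmentation with kernel $I$, and suppose that the image of the annihilator of $I$ has finite colength $m$ in $\Lambda$. Then $m\le\length I/I^2$, with equality if and only if $\T$ is a complete intersection.

\begin{theorem}\label{t:free}
The ring $\T$ is a complete intersection, and $\MM^\circ$ and $\MM_c^\circ$ are free $\T$-modules of rank one. Moreover $\length I/I^2=h$ and $\lambda\ne0$.
\end{theorem}

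\begin{proof}
Since $\T$ is reduced, $m$ is finite. Choose $t_0\in\T$ with $t_0I=0$ and $\Eis(t_0)=X^m$, and $\xi\in\MM^\circ$ with $\pr(\xi)=1$. As $I$ kills $t_0\xi$, we have $t_0\xi=u\EE$ for some $u\in\Lambda$. So $X^m=u\pr(\EE)$. Propositions~\ref{p:lower} and~\ref{p:upper} now give
\[ h\le\ord_X\pr(\EE)\le m\le\length I/I^2\le h. \]
All these are equalities. Hence $\lambda\ne0$, $u$ is a unit, and $\T$ is a complete intersection.

In particular $\T/X\T$ is Gorenstein. The image of $t_0$ lies in its socle, and $t_0\xi=u\EE\notin X\MM^\circ$. So the map $\T/X\T\to\MM^\circ/X\MM^\circ$, $t\mapsto t\xi$, is non-zero on the one-dimensional socle, and is therefore injective. The target has dimension $e$, by Lemma~\ref{l:local}(iii). The source has dimension at least $e$, since the rank of $\T$ is at least the number of near systems. By Nakayama's lemma, $\xi$ is a basis of $\MM^\circ$. Finally $\MM_c^\circ\simeq\Hom_\Lambda(\T,\Lambda)\simeq\T$, as $\T$ is Gorenstein.
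\end{proof}

\section{Multiplicity one: proof of the main theorem in the normal case}

\subsection{Symbols without Euler factors}

Until \S\ref{s:normal} we allow both the normal and the exceptional case. Let $S$ be as in \S\ref{s:eis}. Put
\begin{gather*}
W_S^\pm=\Symb^\pm_{\Gamma_1(N_S)}(D_k)_{(x)}^\circ,\qquad \Pi_S=\prod_{\ell\in S}(1-U_\ell V_\ell),\\
\mathcal P_\ell(\sigma)=\bigl(1-\psi(\ell)\ell^{-1}\sigma^{-1}(\ell)\bigr)\bigl(1-\tau(\ell)\ell^k\sigma^{-1}(\ell)\bigr).
\end{gather*}
Note that $V_\ell\Pi_S=0$ and $\Pi_SU_\ell=0$ for $\ell\in S$.

\begin{prop}\label{p:depleted}
\begin{itemize}
\item[(i)] Each $W_S^\pm$ is free of rank one over $\T/X\T$, acting through the twist of \S\ref{s:notation}. In particular $W_S^\pm[x]$ is a line.
\item[(ii)] The $p$-adic $L$-function of a generator of $W_S^\epsilon[x]$ is a non-zero multiple of $\LL\prod_{\ell\in S}\mathcal P_\ell$.
\item[(iii)] Let the level $N$ be a multiple of $N_S$ with the same prime factors. Then the common kernel of the $U_\ell$, $\ell\in S$, on $\Symb^\pm_{\Gamma_1(N)}(D_k)_{(x)}$ is $W_S^\pm$.
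\end{itemize}
\end{prop}

\begin{proof}
(i) As $S$ is non-empty, $K^\circ=0$. So this follows from Proposition~\ref{p:transfer} and Theorem~\ref{t:free}. The eigenspace corresponds to the socle of the Gorenstein ring $\T/X\T$.

(ii) We may take for generator the symbol $\Phi$ whose class is $\Theta_k\EE_{n_0}$. Let $j\ge k+2$ satisfy $(-1)^j=\epsilon$. By (\ref{e:Lmom}) and Lemmas~\ref{l:mom} and~\ref{l:lambda},
\begin{align*}
L_p(\Phi,z^j)&=(1-\tau^{-1}(p)p^{j-k-1})\,j(j-1)\cdots(j-k)\,\lambda\,c_{j-k-1}\\
&=\tfrac12\lambda\,G(\tau)R^k\,\LL(z^j)\prod_{\ell\in S}\mathcal P_\ell(z^j).
\end{align*}
For the second equality, apply the second line of (\ref{e:KL}) with $\nu=\tau$ and $m=j-k$. These characters $z^j$ accumulate in every component of weight space of sign $\epsilon$, and $\lambda\ne0$.

(iii) Let $t$ and $t'$ divide $N/N_S$. On $W_S^\pm$, the operator $V_tU_{t'}\Pi_S$ is the identity if $t=t'$, and zero otherwise. So the sum of the spaces $W_S^\pm|V_t$ is direct. It lies in $\Symb^\pm_{\Gamma_1(N)}(D_k)_{(x)}^\circ$. Both have dimension $e\cdot\nd(N/N_S)$, by Lemma~\ref{l:local}(iii) and Proposition~\ref{p:transfer}, so they are equal. If $\Phi=\sum_t\Phi_t|V_t$ is killed by all the $U_\ell$, then $\Phi=\Phi|\Pi_S=\Phi_1$.
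\end{proof}

\subsection{Arbitrary level}

Let $N$ be any level, and let $\ell\mid N$, so that $N\ge6$. Let $Q_\ell(Y)$ be the monic polynomial of degree $\ord_\ell N'+1$ whose non-zero roots are simple, and are the non-zero numbers among $\psi(\ell)$ and $\tau(\ell)\ell^{k+1}$. By Lemma~\ref{l:local}(i) and Proposition~\ref{p:transfer},
\begin{equation}\label{e:Q}
Q_\ell(U_\ell)=0\quad\text{on }E^\pm(N).
\end{equation}
Let $u=(u_\ell)$ be a choice of a root of $Q_\ell$ for each $\ell\mid N$. Let $E^\pm(N)[u]$ be the subspace on which every $U_\ell$ acts by $u_\ell$.

\begin{prop}\label{p:anylevel}
\begin{itemize}
\item[(i)] Each $E^\pm(N)[u]$ has dimension at most one.
\item[(ii)] The $p$-adic $L$-function of a non-zero element of $E^\epsilon(N)[u]$ is a non-zero multiple of
\[ \LL(\sigma)\prod_{\ell\mid N,\ \ell\ne p}\frac{\mathcal P_\ell(\sigma)}{1-u_\ell\,\ell^{-1}\sigma^{-1}(\ell)}. \]
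\item[(iii)] We have $\dim E^\pm(N)\le\nd(N')$. If equality holds, then $E^\pm(N)[u]\ne0$ for every $u$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a non-empty set $S$ containing all $\ell\mid N$. On $E^\pm(N)[u]$, the operator $\Pi_S$ equals
\[ \prod_{\ell\in S,\ \ell\mid N}(1-u_\ell V_\ell)\prod_{\ell\in S,\ \ell\nmid N}(1-\psi(\ell)V_\ell)(1-\tau(\ell)\ell^{k+1}V_\ell). \]
It is injective by Lemma~\ref{l:ihara}. By Proposition~\ref{p:depleted}(iii), its image lies in the line $W_S^\pm[x]$. This proves (i). Part (ii) follows from Proposition~\ref{p:depleted}(ii) and (\ref{e:Lmom}).

By (\ref{e:Q}), $E^\pm(N)$ is a module over $\bigotimes_\ell L[Y]/(Q_\ell)$, an algebra of dimension $\nd(N')$ whose maximal ideals are indexed by the $u$. By (i) and Nakayama's lemma, the dual of $E^\pm(N)$ is a cyclic module. This proves (iii).
\end{proof}

We can now prove Theorem~\ref{t:levels}(i), in both cases. In level $N_0$ the $Q_\ell$ have degree one. So the symbol $\Phi_{\rm bd}$ of (\ref{e:bd}) is an eigenvector for the $U_\ell$, $\ell\mid N_0$, and the proof above shows that $\Phi_{\rm bd}|\Pi_S\ne0$. Suppose that $\sum_{t\mid N'}c_t\Phi_{\rm bd}|V_t=0$ is a non-trivial relation, and let $t$ be minimal with $c_t\ne0$. Applying $U_t\Pi_S$ gives $c_t\Phi_{\rm bd}|\Pi_S=0$, a contradiction. By Proposition~\ref{p:anylevel}(iii), the $\Phi_{\rm bd}|V_t$ form a basis of $E^{-\epsilon}(N)$. They are boundary symbols, and their $p$-adic $L$-functions vanish by (\ref{e:Lmom}).

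Moreover each $E^{-\epsilon}(N)[u]$ is a line. This gives the part of Theorem~\ref{t:main} of sign $-\epsilon$.

\subsection{End of the proof in the normal case}\label{s:normal}

Let $\Gamma=\Gamma_1(N_0)$. The space $\Symb_\Gamma(\V_k)_{(x)}$ is dual to a space containing $[f_\beta]$, so it is non-zero. It has sign $\epsilon$ by Lemma~\ref{l:signs}. The map $\Symb_\Gamma(D_k)\to\Symb_\Gamma(\V_k)$ is surjective in slope $k+1$, since the ordinary part of $H^2_c(\Gamma,D_{n_0})$ vanishes. (If $N_0<5$, use this in level $N_0\ell$ and take the trace.) Hence $E^\epsilon(N_0)\ne0$.

By Proposition~\ref{p:anylevel}(iii), $E^\epsilon(N_0)$ is a line, say $L\Phi$. For $\ell\mid M$ at least one of $\psi(\ell)$ and $\tau(\ell)$ is zero, and the only root of $Q_\ell$ is $u_\ell=\psi(\ell)+\tau(\ell)\ell^{k+1}$. This is the $U_\ell$-eigenvalue of $f_\beta$. Each factor of the product in Proposition~\ref{p:anylevel}(ii) is then $1$, so $L_p(\Phi,\cdot)$ is a non-zero multiple of $\LL$. This proves Theorem~\ref{t:main}.

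For $t\mid N'$, the $L$-function of $\Phi|V_t$ is a non-zero multiple of $\sigma^{-1}(t)\LL(\sigma)$. These $\nd(N')$ functions are linearly independent. Proposition~\ref{p:anylevel}(iii) now gives Theorem~\ref{t:levels}(ii).\qed

\section{Proof of the main theorem in the exceptional case}

Here $k=0$, $\psi=\tau=1$, $\epsilon=1$ and $N=pN'$. It remains to treat the plus part. The function $\LL(\sigma)=\log_p^{[1]}(\sigma)\zeta_p(\sigma z)\zeta_p(\sigma)$ has a simple pole at the trivial character. If $u_\ell=\ell$ for all $\ell\mid N'$, the function in Proposition~\ref{p:anylevel}(ii) is
\[ \LL(\sigma)\prod_{\ell\mid N'}(1-\ell^{-1}\sigma^{-1}(\ell)), \]
which still has this pole. But the $L$-function of a symbol is analytic. So $E^+(N)[u]=0$ for this $u$, and Proposition~\ref{p:anylevel}(iii) gives
\begin{equation}\label{e:exc}
\dim E^+(N)\le\nd(N')-1.
\end{equation}

Take $N=p\ell$. The last term of (\ref{e:les1}) is then non-zero and has sign $+$, so $E^+(p\ell)\neq0$. By (\ref{e:exc}) it is a line, say $L\Phi_\ell$. We have $Q_\ell=(Y-1)(Y-\ell)$, and the root $\ell$ has been excluded. So $U_\ell$ fixes $\Phi_\ell$, as it fixes $E_{2,\ell}$. By Proposition~\ref{p:anylevel}(ii), $L_p(\Phi_\ell,\sigma)$ is a non-zero multiple of $(1-\sigma^{-1}(\ell))\LL(\sigma)$. This proves Theorem~\ref{t:main}.

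For general $N$, the symbols $\Phi_\ell|V_t$ with $\ell t\mid N'$ have $L$-functions proportional to $(\sigma^{-1}(t)-\sigma^{-1}(\ell t))\LL(\sigma)$. These span the space described in Theorem~\ref{t:levels}(ii), whose dimension is $\nd(N')-1$. In view of (\ref{e:exc}), that theorem is proved.\qed

\section{The eigencurve at an indecent point}

We prove Theorem~\ref{t:curve}. The eigencurve is the one defined with the operators of $\HH$. Let $\mathcal T$ be its completed local ring at $x$, and let $L[[w]]$ be that of weight space.

Near a point of positive slope, the eigencurve can be built from the modular symbols of either sign; see \cite[\S3]{Be} and \cite[\S4.4]{BD}. Thus $\mathcal T$ is generated by $\HH$ over $L[[w]]$, and acts faithfully on the finite free $L[[w]]$-modules $\mathcal N^\pm$ of families of symbols through $x$. The specialization map
\begin{equation}\label{e:spec}
\mathcal N^\pm/w\mathcal N^\pm\longrightarrow\Symb^\pm_{\Gamma_1(N_0)}(D_0)_{(x)}
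\end{equation}
is injective, and is bijective if $x$ does not occur in $H^2_c(\Gamma_1(N_0),D_0)$. This is the case here. Indeed, by (\ref{e:bgg}) and Proposition~\ref{p:hida}(i), the $x$-part of that group is $H^2_c(\Gamma_1(N_0),\V_0)_{(x)}$, which is dual to $K=0$.

Let $S$ be the set of primes dividing $M$, which is non-empty. By (\ref{e:h}) and Brumer's theorem, $h=\delta$. The operator $\Pi_S$ maps the target of (\ref{e:spec}) to $W_S^\pm$, by Proposition~\ref{p:depleted}(iii). It is injective on the eigenspace, hence injective. By Lemma~\ref{l:local}(ii), each near system occurs exactly once in level $N_0$, so both spaces have dimension $e$. Hence $\mathcal N^\pm/w\mathcal N^\pm$ is free of rank one over $\T/X\T$.

It follows that the faithful $\mathcal T$-module $\mathcal N^\pm$ is cyclic, hence free of rank one, and that
\[ \mathcal T/w\mathcal T\simeq\T/X\T. \]
By Theorem~\ref{t:free}, $\mathcal T$ is a complete intersection. The cotangent space of $\T/X\T$ is $I/(I^2+XI)$. It equals $I/I^2$ by Proposition~\ref{p:upper}, and so has dimension $h=\delta$. If $\delta=0$, then $\mathcal T=L[[w]]$. In general $\mathcal T/w\mathcal T$ is the quotient of a power series ring in $\delta$ variables by $\delta$ series of order at least two, so its length is at least $2^\delta$.

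Suppose that $\delta>0$. Choose $\delta$ primes $\ell\mid M$ with $\eta(\ell)=1$. Let $\nu$ be the product of the components of $\psi$ at these primes; they are also the components of $\tau$. The series $f'=E_{2,\psi\nu^{-1},\tau\nu^{-1}}$ is normal, and its invariant $\delta$ is zero. By what we have proved, its evil refinement lies in a family of eigenforms parametrized by a disc in weight space. Twisting by $\nu$ gives such a family of tame level $M$ through $f_\beta$, hence a surjection $\mathcal T\to L[[w]]$ of $L[[w]]$-algebras. Since $\mathcal T$ is free of rank at least $2$ over $L[[w]]$, it is not a domain. So the eigencurve is singular at $f_\beta$.\qed

\begin{thebibliography}{99}

\bibitem{Be} J.~Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. \textbf{189} (2012), 1--60.

\bibitem{BC} J.~Bella\"iche and G.~Chenevier, \emph{Lissit\'e de la courbe de Hecke de $\mathrm{GL}_2$ aux points Eisenstein critiques}, J. Inst. Math. Jussieu \textbf{5} (2006), 333--349.

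\bibitem{BD} J.~Bella\"iche and S.~Dasgupta, \emph{The $p$-adic $L$-functions of evil Eisenstein series}, Compos. Math. \textbf{151} (2015), 999--1040; arXiv:1208.4352.

\bibitem{BP} J.~Bella\"iche and R.~Pollack, \emph{Congruences with Eisenstein series and $\mu$-invariants}, Compos. Math. \textbf{155} (2019), 863--901.

\bibitem{Br} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.

\bibitem{CE} F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. \textbf{160} (2005), 97--144.

\bibitem{Ca} H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 409--468.

\bibitem{DD} H.~Darmon and S.~Dasgupta, \emph{Elliptic units for real quadratic fields}, Ann. of Math. \textbf{163} (2006), 301--346.

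\bibitem{Di} F.~Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997), 379--391.

\bibitem{Gr} C.~Greither, \emph{Class groups of abelian fields, and the main conjecture}, Ann. Inst. Fourier \textbf{42} (1992), 449--499.

\bibitem{Ha} D.~Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. \textbf{730} (2017), 1--64.

\bibitem{Le} H.~W.~Lenstra, Jr., \emph{Complete intersections and Gorenstein rings}, in: Elliptic curves, modular forms and Fermat's last theorem, International Press, 1995, 99--109.

\bibitem{LR} D.~Loeffler and \'O.~Rivero, \emph{Eisenstein degeneration of Euler systems}, arXiv:2201.02078.

\bibitem{Maj} D.~Majumdar, \emph{Geometry of the eigencurve at critical Eisenstein series of weight $2$}, J. Th\'eor. Nombres Bordeaux \textbf{27} (2015), 183--197.

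\bibitem{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\Q$}, Invent. Math. \textbf{76} (1984), 179--330.

\bibitem{Oh} M.~Ohta, \emph{Congruence modules related to Eisenstein series}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 225--269.

\bibitem{PS} R.~Pollack and G.~Stevens, \emph{Critical slope $p$-adic $L$-functions}, J. Lond. Math. Soc. \textbf{87} (2013), 428--452.

\bibitem{PRW} J.~Polo, \'O.~Rivero and J.-F.~Wu, \emph{Eisenstein degeneration of Beilinson--Kato classes and circular units}, arXiv:2501.01514.

\bibitem{Steele} G.~A.~Steele, \emph{The $p$-adic Shintani modular symbol and evil Eisenstein series}, arXiv:1409.8155.

\bibitem{Ste} G.~Stevens, \emph{The Eisenstein measure and real quadratic fields}, in: Th\'eorie des nombres (Quebec, 1987), de Gruyter, 1989, 887--927.

\bibitem{WW} P.~Wake and C.~Wang-Erickson, \emph{Pseudo-modularity and Iwasawa theory}, Amer. J. Math. \textbf{140} (2018), 977--1040.

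\bibitem{Wi88} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988), 529--573.

\bibitem{Wi95} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
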